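\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Pic}{\operatorname{Pic}}
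\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\hk}{\operatorname{hk}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\covgon}{\operatorname{cov.gon}}

\begin{document}
\title{The gonality of Brill--Noether curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a general complex curve of genus $g$ for which the Brill--Noether locus $W^r_d(C)$ is a curve. We determine the gonality of this curve up to a factor depending only on $r$. For fixed $r \geq 1$ it has order $(r+1)^g g^{-r(r+2)/2}$, and for pencils our upper and lower bounds differ by a factor of $8$. We deduce exponential lower bounds for the covering gonality of Brill--Noether loci of any fixed positive dimension.
\end{abstract}

\maketitle

\section{Introduction}

The theorems of Griffiths--Harris, Gieseker, and Fulton--Lazarsfeld \cite{GH80, Gie82, FL81} attach a second curve to a general complex curve $C$ of genus $g$ whenever the Brill--Noether number
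\[
\rho(g,r,d) = g-(r+1)(g-d+r)
\]
equals $1$. The locus $W^r_d(C)$ of line bundles of degree $d$ with at least $r+1$ independent sections is then smooth, connected, and one-dimensional, and is called a \emph{Brill--Noether curve}. These curves have been used to study divisors on $\overline{\mathcal M}_g$ \cite{EH87, Far10} and Prym--Tyurin varieties \cite{Ort13}. Throughout the paper we write
\[
a = r+1 \qquad \text{and} \qquad b = g-d+r .
\]
Serre duality exchanges $a$ and $b$, and for $a=1$ the Brill--Noether curve is $C$ itself, so we may assume that $2 \leq a \leq b$. Let
\begin{equation}\label{Eq:Castelnuovo}
f(a,b) = (ab)! \prod_{i=0}^{a-1} \frac{i!}{(b+i)!}
\end{equation}
be the Castelnuovo number, which counts standard Young tableaux on an $a \times b$ rectangle. By work of Kempf, Pirola, and Eisenbud--Harris \cite{Kem85, Pir85, EH87}, the genus of $W^r_d(C)$ is
\[
g' = 1 + \frac{abg}{a+b}\, f(a,b).
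\]

Much less is known about its gonality. Castorena, L\'opez Mart\'in, and Teixidor i Bigas took up this problem in \cite{CLT17}, and showed that $W^1_4(C)$ has gonality $6$ when $g = 5$. Chan, L\'opez Mart\'in, Pflueger, and Teixidor i Bigas \cite[\S 1]{CLPT18} then proposed computing invariants of Brill--Noether loci that are finer than the genus, with the gonality as their example. Our main result gives the order of magnitude of the gonality in every rank.

\begin{theorem}\label{Thm:Main}
Let $C$ be a general curve of genus $g$, and suppose that $\rho(g,r,d) = 1$ and $2 \leq a \leq b$. Then
\[
\frac14\, f(a,b) \ \leq \ \gon W^r_d(C) \ \leq \ \frac{2ag}{a+b}\, f(a,b) \ < \ 2a^2 f(a,b).
\]
\end{theorem}

\noindent By Stirling's formula, for fixed $r$ the gonality therefore lies between two positive constant multiples of $(r+1)^g g^{-r(r+2)/2}$. The upper bound is equal to $2(g'-1)/b$, so $W^r_d(C)$ has smaller gonality than a general curve of genus $g'$ as soon as $b \geq 4$. For pencils we prove a stronger lower bound, in terms of the Catalan numbers $\Cat_n = \frac{1}{n+1}\binom{2n}{n} = f(2,n)$.

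\begin{theorem}\label{Thm:Pencils}
If $C$ is a general curve of genus $2b+1 \geq 5$, then
\[
\frac14 \Cat_{b+1} \ \leq \ \gon W^1_{b+2}(C) \ \leq \ 2 \Cat_{b+1}.
\]
\end{theorem}

\begin{remark}
The computation in \cite{CLT17} degenerates $C$ to a chain of five elliptic curves and analyzes the reducible limit of $W^1_4(C)$. The corresponding limit is described in every genus in \cite{CLPT18}, where it is used to compute $g'$. We do not know of any earlier result on the rate of growth of the gonality.
\end{remark}

\begin{example}
For $g = 21$, the curve $W^1_{12}(C)$ has genus $587861$. Its gonality lies between $14697$ and $117572$, while a general curve of that genus has gonality $293932$.
\end{example}

Our theorems do not determine the gonality exactly. The upper bound comes from explicit functions, which for $r=1$ send a pencil to the cross ratio of the images of four fixed points of $C$. We do not know whether these functions are nearly optimal.

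\begin{question}
For fixed $r$, is the gonality of $W^r_d(C)$ asymptotic to $2a^2 f(a,b)$ as $g$ tends to infinity?
\end{question}

We now outline the proof of the lower bounds. Lazarsfeld bounded the gonality of complete intersection curves in projective space by showing that a pencil of small degree gives rise to a Bogomolov unstable vector bundle \cite{Laz97}. Paoletti developed this method on varieties of higher dimension, and on the blowup of a threefold along a curve \cite{Pao94, Pao95}. In Proposition~\ref{Prop:Bogomolov} we prove a variant of their results for a smooth curve $\Sigma$ that is cut out on an $n$-dimensional variety $X$ by divisors of a single nef class $\xi$. Under a condition on the N\'eron--Severi group of $X$, the gonality of $\Sigma$ is at least $\xi^n/4$.

The Brill--Noether curve is a determinantal locus, and we apply this bound only after degenerating it. Let $C$ acquire one cusp, with normalization $(C',p)$. One component of the limit of $W^r_d(C)$ is the curve $\Sigma$ of linear series on $C'$ that are annihilated by a linear functional on first order jets at $p$. If we allow the functional to involve also the values of a section at many other points, we obtain a projective bundle $X$ over $W^r_d(C')$. Setting the new coefficients equal to zero exhibits $\Sigma$ as a complete intersection of numerically equivalent nef divisors on $X$, and $\xi^n$ turns out to be exactly $f(a,b)$. For $a \geq 3$, a Lefschetz theorem gives three generators of the N\'eron--Severi group of $X$, and we verify the required condition with the hook length formula. For $a=2$ we use instead the $g$-cuspidal rational curves of Eisenbud and Harris \cite{EH83}, and $X$ is a Grassmannian.

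\medskip

When $\rho$ is greater than $1$, a natural substitute for the gonality is the \emph{covering gonality}, the least gonality of an irreducible curve through a general point. It is a lower bound for the degree of any dominant rational map to $\PP^\rho$. By degenerating to a product of Brill--Noether curves, we obtain the following bound, which is exponential in $g$ when $r$ and $\rho$ are fixed.

\begin{corollary}\label{Cor:Covering}
Let $C$ be a very general curve of genus $g$. Suppose that $\rho = \rho(g,r,d) \geq 1$, $a \geq 2$, and $b \geq 2\rho$. Then
\[
\covgon W^r_d(C) \ \geq \ \frac14\, f\big(a, \lfloor b/\rho \rfloor\big).
\]
\end{corollary}

\section{Complete intersections of nef divisors}\label{Sec:CI}

This section begins with the general lower bound for the gonality of a complete intersection. After recalling the intersection theory of Brill--Noether loci, we apply this bound to two curves of linear series with imposed ramification, in Propositions~\ref{Prop:Pencils} and~\ref{Prop:Cusp}. We work over $\CC$. The gonality of an integral curve means that of its smooth projective model, and $N^1(X)$ is the group of integral divisors on $X$ modulo numerical equivalence.

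\subsection{A lower bound for the gonality}

Let $X$ be a smooth projective variety of dimension $n \geq 3$, and let $\xi \in N^1(X)$ be a nef class with $\nu = \xi^n > 0$. For $D \in N^1(X)$, set
\[
q(D) = \bigg( \frac{D \cdot \xi^{n-1}}{\nu} \bigg)^2 - \frac{D^2 \cdot \xi^{n-2}}{\nu}.
\]
Note that $q(D+\xi) = q(D)$. The vector bundle in the following proof is the one used in \cite{Laz97, Pao94}.

\begin{proposition}\label{Prop:Bogomolov}
Let $H_1, \ldots, H_{n-1}$ be effective divisors of class $\xi$ whose scheme-theoretic intersection is a smooth curve $\Sigma$. Suppose that $q(D) \geq 1/16$ for every $D \in N^1(X)$ that is not an integer multiple of $\xi$. Then $\Sigma$ is connected, and $\gon \Sigma \geq \nu/4$.
\end{proposition}

\begin{proof}
If $H$ is a nonempty sum of the $H_j$, then $H^i(X, \cO(-H)) = 0$ for $i<n$, by Kawamata--Viehweg vanishing. The Koszul resolution then gives $H^1(X, \mathcal I_\Sigma) = 0$, so $\Sigma$ is connected.

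Let $\widetilde X$ be the blowup of $X$ along $\Sigma$, let $E$ be the exceptional divisor, and let $F \cong \PP^{n-2}$ be a fiber of $E \to \Sigma$. We omit pullbacks from the notation, and set $h = \xi - E$. The $n-1$ effective divisors $H_j - E$ have class $h$ and empty intersection. Hence $h$ is nef and $h^{n-1}$ is numerically trivial. It follows that $h$ lies in the kernel of the pairing
\[
(\alpha, \beta) = \alpha \cdot \beta \cdot h^{n-2}
\]
on $N^1(\widetilde X)$. If $\alpha$ and $\beta$ are pulled back from $X$, then $\alpha \cdot \beta \cdot E = 0$ because $\Sigma$ is a curve, and so $(\alpha,\beta) = \alpha \cdot \beta \cdot \xi^{n-2}$. In particular,
\[
(E,E) = (E,\xi) = (\xi,\xi) = \nu .
\]
We also have $F \cdot h^{n-2} = 1$.

Suppose that $\Sigma$ has a map to $\PP^1$ of degree $k$, with $0 < k < \nu/4$, given by sections $\sigma_0, \sigma_1$ generating a line bundle $B$. Define $\cF$ by the exact sequence
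\[
0 \to \cF \to \cO_{\widetilde X}^{\oplus 2} \xrightarrow{(\sigma_0, \sigma_1)} B_E \to 0,
\]
where $B_E$ is the pullback of $B$ to $E$. Then $\cF$ is locally free of rank $2$, with $c_1(\cF) = -E$ and $c_2(\cF)$ numerically equivalent to $kF$. Choose an ample class $M$ on $\widetilde X$ such that $M - \xi$ is nef, and put $h_t = h + tM$. Since $\nu > 4k$, there is a rational number $0 < \epsilon < 1$ such that
\begin{equation}\label{Eq:Discriminant}
(E^2 - 4kF) \cdot h_t^{n-2} > 0 \qquad \text{for } 0 \leq t \leq \epsilon .
\end{equation}
Bogomolov's inequality \cite[Thm.~7.3.1]{HL10} says that a rank $2$ bundle that is slope semistable for an ample class $H$ satisfies $(c_1^2 - 4c_2) \cdot H^{n-2} \leq 0$. So $\cF$ is not semistable for $h_\epsilon$. A saturated destabilizing subsheaf gives an exact sequence
\[
0 \to \cO(-D) \to \cF \to \mathcal I_Z(D-E) \to 0,
\]
where $Z$ is empty or of codimension $2$, and the class $\zeta = E - 2D$ satisfies $\zeta \cdot h_\epsilon^{n-1} > 0$. Computing $c_2(\cF)$ from this sequence, we find that
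\begin{equation}\label{Eq:c2}
kF \equiv D \cdot (E-D) + [Z].
\end{equation}
Put $\delta = (D,\xi)/\nu$. We claim that
\begin{equation}\label{Eq:Claim}
0 < \delta < 1/2 \qquad \text{and} \qquad (D,D) \geq 0.
\end{equation}

The inclusion of $\cO(-D)$ in $\cO^{\oplus 2}$ is given by two sections $s_0, s_1$ of $\cO(D)$. Away from $E$, their common zeros lie in $Z$. If both vanished on $E$, then $-\zeta = E + 2(D-E)$ would be effective, contradicting $\zeta \cdot h_\epsilon^{n-1} > 0$. Thus $s_0$ and $s_1$ vanish on no common divisor, and $(D,D) \geq 0$ because $h$ is nef. Moreover, the restriction of $(s_0,s_1)$ to $E$ is nonzero and satisfies $s_0\sigma_0 + s_1 \sigma_1 = 0$, so it is the product of $(\sigma_1, -\sigma_0)$ and a nonzero section of $\cO_E(D) \otimes B_E^{-1}$. Intersecting the divisor of this section with $h^{n-2}$ gives $\nu\delta = (D,E) \geq k > 0$.

To finish the proof of (\ref{Eq:Claim}), we must show that $(\zeta,\xi) = \nu(1-2\delta)$ is positive. By (\ref{Eq:c2}), we have $\zeta^2 \equiv E^2 - 4kF + 4[Z]$, so (\ref{Eq:Discriminant}) gives $\zeta^2 \cdot h_t^{n-2} > 0$ for $0 \leq t \leq \epsilon$. If $P$ lies on the segment from $h_\epsilon$ to $\xi$, then $P - \epsilon \xi$ is nef, and so $P^2 \cdot h_t^{n-2} \geq \epsilon^2 \nu$. The Hodge index inequality, which passes to nef limits, now gives
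\[
(\zeta \cdot P \cdot h_t^{n-2})^2 \ \geq \ (\zeta^2 \cdot h_t^{n-2})(P^2 \cdot h_t^{n-2}) \ > \ 0.
\]
The sign of $\zeta \cdot P \cdot h_t^{n-2}$ is therefore independent of $P$ and $t$. It is positive for $P = h_\epsilon$ and $t = \epsilon$, and hence also for $P = \xi$ and $t = 0$. This proves the claim.

Finally, write $D = D_0 + eE$ with $D_0 \in N^1(X)$ and $e \in \ZZ$, and put $D_1 = D_0 + e\xi$. Since $D_1 - D = eh$ lies in the kernel of the pairing, we have
\[
D_1 \cdot \xi^{n-1} = \nu \delta \qquad \text{and} \qquad q(D_1) = \delta^2 - (D,D)/\nu .
\]
As $\delta$ is not an integer, $D_1$ is not an integer multiple of $\xi$. Hence $1/16 \leq q(D_1) \leq \delta^2$, and $1/4 \leq \delta < 1/2$. Intersecting (\ref{Eq:c2}) with $h^{n-2}$, we obtain
\[
\frac{k}{\nu} \ \geq \ \frac{(D, E-D)}{\nu} \ = \ \delta(1-\delta) + q(D_1) \ \geq \ \frac{3}{16} + \frac{1}{16},
\]
contrary to the assumption that $k < \nu/4$.
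\end{proof}

\subsection{Intersection numbers on Brill--Noether loci}\label{Sec:Numbers}

Let $C$ be a general curve of genus $g$, and suppose that $b \geq 1$ and $\rho = \rho(g,r,d) \geq 1$. We recall the construction of the smooth irreducible $\rho$-dimensional variety $G^r_d(C)$ of linear series $(L,V)$, following \cite[Ch.~IV and VII]{ACGH}. Let $\cL$ be a Poincar\'e bundle on $C \times \Pic^d(C)$, normalized to be trivial over one point of $C$. Its restriction $\cL_x$ to $\{x\} \times \Pic^d(C)$ is then algebraically trivial for every $x \in C$. Choose a reduced divisor $\Gamma$ on $C$ of large degree $m$, and let $\cE$ and $\cN$ be the pushforwards of $\cL(\Gamma)$ and $\cL(\Gamma)|_\Gamma$ to $\Pic^d(C)$. The bundle $\cN$ is a sum of $m$ algebraically trivial line bundles, and $c(\cE) = e^{-\theta}$ in cohomology, where $\theta$ is the class of the theta divisor. If $\cV$ is the tautological subbundle on the Grassmann bundle $\Gr(a, \cE)$, then $G^r_d(C)$ is the zero scheme of the natural map $\cV \to \cN$. We write
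\[
A = c_1(\cV^*).
\]

\begin{lemma}\label{Lem:Lefschetz}
Suppose that $C$ is very general, $\rho \geq 3$, and $W^{r+1}_d(C)$ is empty. Then $N^1(G^r_d(C))$ is generated by $\theta$ and $A$.
\end{lemma}

\begin{proof}
The bundle $\cE^* \otimes \cN$ is ample \cite{FL81}. For degeneracy loci with this property, the Lefschetz theorem of Fulton--Lazarsfeld and Debarre, see \cite[Prop.~1.2]{FL81} and \cite{Deb00}, says that the restriction map
\[
H^i(\Gr(a,\cE), \ZZ) \to H^i(G^r_d(C), \ZZ)
\]
is bijective for $i < \rho$. For $i = 2$, it is therefore an isomorphism of integral Hodge structures, and it identifies the N\'eron--Severi groups. The N\'eron--Severi group of the Grassmann bundle is generated by $A$ and that of the Jacobian, which is $\ZZ\theta$ for very general $C$.
\end{proof}

For a partition $\lambda$, let $\hk(\lambda)$ be the product of its hook lengths, so that $|\lambda|!/\hk(\lambda)$ is the number of standard tableaux of shape $\lambda$. If $\lambda$ has $a$ rows, and $l_i = \lambda_i + a - i$ are the hook lengths in its first column, then
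\begin{equation}\label{Eq:Frobenius}
\frac{1}{\hk(\lambda)} = \det \bigg( \frac{1}{(\lambda_i - i + j)!} \bigg) = \frac{\prod_{i<j} (l_i - l_j)}{\prod_i l_i!}.
\end{equation}
We write $s_\mu(\cV^*)$ for the Schur polynomial in the Chern roots of $\cV^*$, so that $s_{(1^j)} = c_j$. The following is a form of the Harris--Tu formula \cite{HT84}.

\begin{lemma}\label{Lem:HarrisTu}
Let $\mu$ be a partition with at most $a$ rows and $|\mu| \leq \rho$, and let $\lambda = (b+\mu_1, \ldots, b+\mu_a)$. Then
\[
s_\mu(\cV^*) \cdot \theta^{\rho - |\mu|} \cdot [G^r_d(C)] = \frac{g!}{\hk(\lambda)}.
\]
\end{lemma}

\begin{proof}
The class of $G^r_d(C)$ is $c_a(\cV^*)^m$, and $s_\mu \cdot c_a^m = s_{(\mu_1+m, \ldots, \mu_a+m)}$. Since $\cE$ has rank $m+a-b$, the Gysin formula for Grassmann bundles shows that this class pushes forward to $\det\big(c_{\lambda_i - i + j}(-\cE)\big)$. By (\ref{Eq:Frobenius}), this is $\theta^{|\lambda|}/\hk(\lambda)$. The lemma follows, since $\theta^g = g!$.
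\end{proof}

\subsection{Pencils on a rational curve}

Our first application of Proposition~\ref{Prop:Bogomolov} is to a linear section of a Grassmannian.

\begin{proposition}\label{Prop:Pencils}
Let $b \geq 2$ and $g = 2b+1$, and let $p_1, \ldots, p_g$ be general points of $\PP^1$. The pencils of degree $b+2$ that are ramified at every $p_i$ form a smooth connected curve $\Sigma$ of gonality at least $\Cat_{b+1}/4$. Only finitely many of them have a base point at some $p_i$.
\end{proposition}

\begin{proof}
The pencils of degree $b+2$ are parametrized by $X = \Gr(2,b+3)$, which has dimension $g+1$. The group $N^1(X)$ is generated by the Pl\"ucker class $\xi$, and $\xi^{g+1} = \Cat_{b+1}$. The Wronskian of a pencil is a nonzero binary form of degree $g+1$ whose coefficients are linear in the Pl\"ucker coordinates. It therefore defines a finite surjective morphism $\Wr \colon X \to \PP^{g+1}$. For each $x \in \PP^1$, the equation $\Wr(V)(x) = 0$ defines a Schubert divisor $H_x$ of class $\xi$, and $\Sigma = H_{p_1} \cap \cdots \cap H_{p_g}$ is the preimage of a line.

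Consider the variety $I = \{ (V,x) \mid V \in H_x \}$, of dimension $g+1$, and the morphism $I \to \PP^g$ that sends $(V,x)$ to the divisor of $\Wr(V)$ minus $x$. The scheme-theoretic fiber over $p_1 + \cdots + p_g$ is isomorphic to $\Sigma$. Since $I$ is a bundle of Schubert varieties over $\PP^1$, it is normal, so its singular locus has dimension less than $g$ and does not dominate $\PP^g$. By generic smoothness, $\Sigma$ is smooth, and Proposition~\ref{Prop:Bogomolov} applies.

A base point at $p_i$ is a double zero of the Wronskian. For a pencil in $\Sigma$, this determines $\Wr(V)$, and the last statement follows because $\Wr$ is finite.
\end{proof}

\begin{remark}
This example shows that the constant $1/4$ in Proposition~\ref{Prop:Bogomolov} cannot be improved. Since $\Sigma$ avoids the singular locus of $H_{p_1}$, each pencil in $\Sigma$ has one-dimensional image in the space of first order jets at $p_1$. This defines a morphism $\Sigma \to \PP^1$. Its fibers are intersections of $\Gr(2,b+2)$ with $2b$ hyperplanes, so it is surjective of degree at most $\Cat_b$. The ratio $\Cat_b / \Cat_{b+1}$ tends to $1/4$.
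\end{remark}

\subsection{Linear series with a cusp}

In this subsection, we assume that $\rho(g,r,d) = 1$ and $3 \leq a \leq b$, and we write $f = f(a,b)$ and $s = a+b$. Let $(C',p)$ be a very general pointed curve of genus $g-1 = ab$, and let $G = G^r_d(C')$. The results of Section~\ref{Sec:Numbers} apply to $C'$, with $g$ and $b$ replaced by $ab$ and $b-1$. By the Brill--Noether theorem, $G$ has dimension $a$, the locus $W^r_{d-1}(C')$ is finite, and both $W^{r+1}_d(C')$ and $W^r_{d-2}(C')$ are empty.

Let $\cP_0$ be the rank $2$ bundle on $G$ obtained from the pushforward of $\cL|_{2p}$, and let
\[
\Sigma \subset G
\]
be the subscheme where the evaluation map $\cV \to \cP_0$ has rank at most $1$. This is the scheme of linear series with vanishing sequence at least $(0,2,3,\ldots,r+1)$ at $p$. The Gieseker--Petri theorem with imposed ramification \cite[Thms.~1.1 and~1.4]{COP19} says that $\Sigma$ has pure dimension $1$ and is smooth wherever the rank is exactly $1$. The rank is never $0$, because $W^r_{d-2}(C')$ is empty, so $\Sigma$ is a smooth curve.

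We now realize $\Sigma$ as a complete intersection. Fix $n > d+2$ and distinct points $x_1, \ldots, x_{n-1}$ of $C' \smallsetminus \{p\}$, and set
\[
\cP = \cP_0 \oplus \cL_{x_1} \oplus \cdots \oplus \cL_{x_{n-1}}.
\]
Evaluation embeds $\cV$ as a subbundle of $\cP$, so we have an exact sequence of vector bundles
\begin{equation}\label{Eq:Kernel}
0 \to \cK \to \cP^* \to \cV^* \to 0.
\end{equation}
Let $X \to G$ be the bundle of lines in $\cK$, and let $\xi$ be the class of $\cO_X(1)$. As $\cK$ has rank $n+1-a$, the variety $X$ is smooth and projective of dimension $n$.

\begin{lemma}\label{Lem:Ambient}
The class $\xi$ is nef, and $N^1(X)$ is generated by $\xi$, $\theta$, and $A$. The curve $\Sigma$ is isomorphic to the scheme-theoretic intersection of $n-1$ effective divisors of class $\xi$. Moreover, for every class $\alpha$ of codimension $j$ on $G$,
\begin{equation}\label{Eq:Segre}
\xi^{n-j} \cdot \alpha = c_{a-j}(\cV^*) \cdot \alpha .
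\end{equation}
\end{lemma}

\begin{proof}
The bundle $\cP$ is an iterated extension of algebraically trivial line bundles. It is therefore nef, and its Chern classes are numerically trivial. Since $\cO_X(1)$ is a quotient of the pullback of $\cP$, it is nef as well. The powers of $\xi$ push forward to the Segre classes of $\cK$, and $c(\cK)^{-1} \equiv c(\cV^*)$ by (\ref{Eq:Kernel}). This gives (\ref{Eq:Segre}). The description of $N^1(X)$ follows from Lemma~\ref{Lem:Lefschetz}.

Let $H_i$ be the zero scheme of the composition $\cO_X(-1) \to \cP^* \to \cL_{x_i}^{-1}$, which is a section of a line bundle of class $\xi$. The intersection of the $H_i$ is the zero scheme of $\cO(-1) \to \cV^*$ on the bundle of lines in $\cP_0^*$. Locally on $G$, some entry of the matrix of $\cP_0^* \to \cV^*$ is a unit. One of the equations of this zero scheme then determines the line, and the others generate the ideal of $2 \times 2$ minors. Hence the intersection maps isomorphically onto $\Sigma$. Since it has codimension $n-1$, each $H_i$ is a divisor.
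\end{proof}

It remains to compute the intersection form. For $\alpha, \beta \in N^1(X)$, we put $\langle \alpha, \beta \rangle = \alpha \cdot \beta \cdot \xi^{n-2}/f$, and we set
\[
T = \binom{a}{2} b(b+1), \qquad t_1 = \frac1s \Big( a + \frac1b \Big), \qquad t_2 = \frac1s \Big( a + \frac{2}{b+1} \Big).
\]

\begin{lemma}\label{Lem:Gram}
We have $\xi^n = f$, and there is a number $w > (a-1)(b-1)/s^4$ such that
\begin{gather*}
\langle \xi, \theta \rangle = ab, \qquad \langle \xi, A \rangle = ab\, t_1, \\
\langle \theta, \theta \rangle = T, \qquad \langle A, \theta \rangle = T t_2, \qquad \langle A, A \rangle = T(t_2^2 - w).
\end{gather*}
\end{lemma}

\begin{proof}
For $0 \leq j \leq 2$, let $\lambda^{j}$ be the partition with $a-j$ rows of length $b$ and $j$ rows of length $b-1$. By (\ref{Eq:Segre}) and Lemma~\ref{Lem:HarrisTu},
\[
\xi^{n-j} \cdot \theta^j = \frac{(ab)!}{\hk(\lambda^j)}.
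\]
The hook lengths $l_i$ in the first column of $\lambda^j$ are the integers from $b-1$ to $s-1$, with $b-1+j$ omitted. By (\ref{Eq:Frobenius}), it follows that
\[
\xi^{n-j} \cdot \theta^j = \binom{a}{j} \frac{(b-1+j)!}{(b-1)!}\, f .
\]
This gives $\xi^n$, $\langle \xi, \theta \rangle$, and $\langle \theta, \theta \rangle$.

Now fix $\lambda = \lambda^j$, and give each partition $\mu$ containing $\lambda$ the weight $\psi(\mu) = \hk(\lambda)/\hk(\mu)$. By Pieri's rule and Lemma~\ref{Lem:HarrisTu}, replacing $i$ of the factors $\theta$ by $A$ multiplies $\xi^{n-j} \cdot \theta^j$ by the sum of $\psi(\mu)$ over all ways of adding $i$ boxes to $\lambda$, one at a time, to reach a partition $\mu$ with at most $a$ rows. If the number of rows is unrestricted, then the branching rule for standard tableaux shows that the partitions obtained by adding one box to $\mu$ have total weight $\psi(\mu)$. Write $(\lambda,1)$, $(\lambda,2)$, and $(\lambda,1,1)$ for the partitions obtained by appending rows of the indicated lengths. Comparing hook lengths in the first two columns gives
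\begin{gather*}
\psi(\lambda,1) = \prod_i \frac{l_i}{l_i+1}, \\
\psi(\lambda,1,1) = \frac12 \prod_i \frac{l_i}{l_i+2}, \qquad \psi(\lambda,2) = \frac12 \prod_i \frac{l_i-1}{l_i+1},
\end{gather*}
and each of these products telescopes.

For one factor of $A$, the multiplier is $1 - \psi(\lambda,1)$. Since
\[
\psi(\lambda^1,1) = \frac{(b-1)(b+1)}{sb} \qquad \text{and} \qquad \psi(\lambda^2,1) = \frac{(b-1)(b+2)}{s(b+1)},
\]
it equals $t_j$ for $j = 1, 2$. This gives $\langle \xi, A \rangle$ and $\langle A, \theta \rangle$.

For two factors of $A$, take $\lambda = \lambda^2$. Among all ways of adding two boxes, those that begin a new row at the first step have total weight $\psi(\lambda,1)$. By exchanging the order of the two steps, we see that those that first begin a new row at the second step have total weight $\psi(\lambda,1) - \psi(\lambda,1,1) - \psi(\lambda,2)$. The multiplier is therefore $t_2^2 - w$, where
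\begin{align*}
w &= \psi(\lambda,1)^2 - \psi(\lambda,1,1) - \psi(\lambda,2) \\
&= \frac{b-1}{s} \bigg( \frac{(b-1)(b+2)^2}{s(b+1)^2} - \frac{b(b+3)}{2(s+1)(b+1)} - \frac{b^2-4}{2(s-1)b} \bigg) \\
&= \frac{b-1}{s^2} \bigg( \frac{a-1}{s^2-1} + \frac{2}{b(b+1)^2} + \frac{2}{b(s-1)} - \frac{1}{(b+1)(s+1)} \bigg).
\end{align*}
In the last line, the third fraction in parentheses is larger than the fourth, and the bound on $w$ follows.
\end{proof}

\begin{proposition}\label{Prop:Cusp}
The curve $\Sigma$ is connected, and its gonality is at least $f/4$. Only finitely many series in $\Sigma$ have a base point at $p$.
\end{proposition}

\begin{proof}
The last statement holds because $W^r_{d-1}(C')$ is finite. By Proposition~\ref{Prop:Bogomolov} and Lemma~\ref{Lem:Ambient}, it remains to show that $q = q(xA + y\theta)$ is at least $1/16$ for every pair of integers $(x,y) \neq (0,0)$. Put
\[
u = y + xt_1 \qquad \text{and} \qquad \tau = t_2 - t_1 = \frac{b-1}{sb(b+1)}.
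\]
Since $a \leq b$, we have $(ab)^2 \geq 2T$. Lemma~\ref{Lem:Gram} therefore gives
\begin{align*}
q &= (ab)^2u^2 - T\big( (u + x\tau)^2 - wx^2 \big) \\
&\geq T \big( (u - x\tau)^2 + (w - 2\tau^2) x^2 \big).
\end{align*}
From $s \leq 2b$ and $8(b-1) \leq (b+1)^2$, we obtain $2\tau^2 \leq (b-1)/s^4$. Thus
\[
q \ \geq \ T \big( (y + x t_0)^2 + w_0 x^2 \big),
\]
where
\[
t_0 = t_1 - \tau = \frac1s \Big( a + \frac{2}{b(b+1)} \Big) \qquad \text{and} \qquad w_0 = \frac{(a-2)(b-1)}{s^4}.
\]
The inequality $s \leq 2b$ also gives $T/s^2 \geq a(a-1)/8$.

If $y = 0$, then $q \geq T t_0^2 \geq a^3(a-1)/8 > 1$. If $y \neq 0$, then minimizing over all real $x$ gives $q \geq T w_0/(t_0^2 + w_0)$. Since
\[
s^2(t_0^2 + w_0) \ \leq \ \Big( a + \frac16 \Big)^2 + \frac14 \ \leq \ a(a+1),
\]
and $3 \leq a \leq b$, we conclude that
\[
q \ \geq \ \frac{T}{s^2} \cdot \frac{(a-2)(b-1)}{a(a+1)} \ \geq \ \frac{(a-1)(a-2)(b-1)}{8(a+1)} \ \geq \ \frac18 . \qedhere
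\]
\end{proof}

\section{Bounding the gonality}

We now return to the Brill--Noether loci of a general curve. We first construct the functions that give the upper bound, and then transfer the lower bounds of Section~\ref{Sec:CI} by specialization.

\subsection{Functions from projective frames}

The coordinates of a point of $C$, taken with respect to a frame formed by other points of $C$, are rational functions of the linear series.

\begin{proposition}\label{Prop:Upper}
Under the hypotheses of Theorem~\ref{Thm:Main}, the curve $W = W^r_d(C)$ has a nonconstant rational function of degree at most $2ag f(a,b)/(a+b)$.
\end{proposition}

\begin{proof}
The loci $W^{r+1}_d(C)$ and $W^r_{d-1}(C)$ are empty, so $W = G^r_d(C)$ and all of its members are base point free. By Lemma~\ref{Lem:HarrisTu} and (\ref{Eq:Frobenius}), the degree of $A$ on $W$ is
\[
N = \frac{g!}{\hk(b+1,b,\ldots,b)} = \frac{ag}{a+b}\, f(a,b).
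\]

Fix distinct line bundles $L, L' \in W$. Choose points $x_1, \ldots, x_a, y \in C$ whose images in $\PP^r$ are in linear general position under the maps given by both $L$ and $L'$. Normalize both maps so that they send the $x_i$ to the coordinate points and $y$ to $(1 : \cdots : 1)$. For $z \in C$, let $\Delta_i(z)$ be the determinant of the evaluation map of $\cV$ at the points $x_1, \ldots, x_a$, with $x_i$ replaced by $z$. This is a section of a line bundle of degree $N$ on $W$. By Cramer's rule, each normalized map sends $z$ to the point whose $i$th coordinate is the value of $\Delta_i(z)/\Delta_i(y)$. For general $z$, the ratios
\[
\varphi_i = \frac{\Delta_i(z)\, \Delta_1(y)}{\Delta_1(z)\, \Delta_i(y)}
\]
are quotients of two sections of one line bundle of degree $2N$, and they are regular at $L$ and $L'$. The two normalized maps are different, since they pull back $\cO(1)$ to different line bundles. Hence some $\varphi_i$ takes different values at $L$ and $L'$.
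\end{proof}

\subsection{Specialization}

The covering gonality of a variety $Y$ is at most $k$ if and only if some finite extension of $\CC(Y)$ has degree at most $k$ over a subfield of the form $K(t)$, where $K$ contains $\CC$ and $t$ is transcendental over $K$. The same definition applies over any algebraically closed field of characteristic zero, and it is invariant under extension of such fields. For a curve it gives the gonality, since gonality does not decrease under finite covers.

Suppose that $\rho = \rho(g,r,d) \geq 1$ and $b \geq 1$. Let $\gamma(g,r,d)$ be the covering gonality of $G^r_d(C)$ when $C$ is the geometric generic curve of genus $g$ over $\QQ$. Every curve that lies on no proper subvariety of $\mathcal M_g$ defined over $\QQ$ is obtained from this one by extension of scalars. Since $G^r_d(C)$ is birational to $W^r_d(C)$, the number $\gamma(g,r,d)$ is the covering gonality of $W^r_d(C)$ for very general $C$. When $\rho = 1$, it is the gonality of $W^r_d(C)$ for general $C$, because gonality is lower semicontinuous in families of smooth projective curves.

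Let $C_0$ be a connected projective curve of arithmetic genus $g$ whose singularities are nodes or ordinary cusps. Its versal deformation space is smooth, and its general deformation is a smooth curve. Choosing a curve in an algebraic versal family that passes through $C_0$ in a general direction, and also through a very general point, we obtain a family $\mathcal C \to S$ over a smooth pointed curve $(S,0)$. It has special fiber $C_0$, and its geometric generic fiber is an extension of scalars of the geometric generic curve over $\QQ$. After shrinking $S$, the total space and the other fibers are smooth. We call such a family a \emph{very general smoothing} of $C_0$, and we freely replace $S$ by an \'etale neighborhood of $0$.

The next lemma is an instance of the semicontinuity of covering gonality, due to Gounelas and Kouvidakis \cite{GK19}. We include a proof of the form that we need.

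\begin{lemma}\label{Lem:Specialization}
Let $\mathcal C \to S$ be a very general smoothing. Let $\cG$ be a scheme of finite type over $S$ whose generic fiber is the variety of linear series of rank $r$ and degree $d$ on the generic fiber of $\mathcal C$. Suppose that every irreducible component of $\cG$ has dimension at least $\rho+1$. If $Y$ is an irreducible component of dimension $\rho$ of the special fiber of $\cG$, then $\covgon Y \leq \gamma(g,r,d)$.
\end{lemma}

\begin{proof}
Let $\cY$ be an irreducible component of $\cG$ containing $Y$, with its reduced structure. It is strictly larger than $Y$, so it is not contained in the special fiber. It therefore dominates $S$, and its generic fiber is that of $\cG$, which is geometrically integral of dimension $\rho$. In particular, $Y$ has codimension $1$ in $\cY$.

Put $k = \gamma(g,r,d)$. There is a finite extension $K'$ of $\CC(\cY)$ that has degree at most $k$ over a subfield $K(t)$, where $K$ contains $\CC(S)$ and has transcendence degree $\rho$ over $\CC$. A prime divisor over $Y$ in the normalization of $\cY$ in $K'$ defines a discrete valuation on $K'$. Let $\kappa_0 \subset \kappa_1 \subset \kappa'$ be the residue fields of $K \subset K(t) \subset K'$. Then $\kappa'$ is finite over $\CC(Y)$, and $[\kappa' : \kappa_1] \leq k$. The valuation is nontrivial on $\CC(S)$, so $\kappa_0$ has transcendence degree less than $\rho$, and $\kappa_1$ is not algebraic over $\kappa_0$. In this situation, the ruled residue theorem \cite{Ohm83} says that $\kappa_1$ is a simple transcendental extension of a finite extension of $\kappa_0$. Thus $\covgon Y \leq k$.
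\end{proof}

\begin{corollary}\label{Cor:Cusps}
Suppose that $\rho(g,r,d) = 1$. Let $C'$ be a smooth projective curve of genus $g-m$, with distinct points $p_1, \ldots, p_m$. Let $\Sigma^\circ \subset G^r_d(C')$ be the locus of series that have no base point at any $p_i$, and no section vanishing to order exactly $1$ at any $p_i$. If $\Sigma^\circ$ is an irreducible curve, then $\gon \Sigma^\circ \leq \gamma(g,r,d)$.
\end{corollary}

\begin{proof}
Let $C_0$ be the curve with normalization $C'$ and an ordinary cusp at the image of each $p_i$, and let $\mathcal C \to S$ be a very general smoothing. Its fibers are integral, so the scheme $\Pic^d(\mathcal C/S)$ of line bundles of degree $d$ is smooth of relative dimension $g$ over $S$. The construction of Section~\ref{Sec:Numbers}, with $\Gamma$ a sum of sections through the smooth locus, defines the scheme $\cG$ of linear series on the fibers. It is the zero scheme of a section of a vector bundle on a smooth variety, with expected dimension $2$. Hence all of its components have dimension at least $2$.

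A line bundle on $C_0$ is given by a line bundle $L$ on $C'$, together with lines $U_i \subset L|_{2p_i}$ that map onto $L|_{p_i}$. Its sections are the sections of $L$ whose restriction to $2p_i$ lies in $U_i$ for every $i$. If a series $(L,V)$ lies in $\Sigma^\circ$, then the image of $V$ in $L|_{2p_i}$ is the unique such line that is compatible with $V$. Pullback is therefore a bijective morphism from the open set of series on $C_0$ with no base points at the cusps onto $\Sigma^\circ$. It follows that the special fiber of $\cG$ has an irreducible component birational to $\Sigma^\circ$, and Lemma~\ref{Lem:Specialization} applies.
\end{proof}

\subsection{Proofs of the main results}

We now combine the specialization results with the bounds from Section~\ref{Sec:CI}.

\begin{proof}[Proof of Theorems~\ref{Thm:Main} and~\ref{Thm:Pencils}]
The upper bound in Theorem~\ref{Thm:Main} is Proposition~\ref{Prop:Upper}, and the final inequality holds because $g = ab+1 < a(a+b)$. For $a = 2$, the upper bound is
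\[
\frac{4(2b+1)}{b+2} \Cat_b = 2\Cat_{b+1}.
\]

For the lower bounds, suppose first that $a = 2$. We apply Corollary~\ref{Cor:Cusps} to $g$ general points of $\PP^1$. Then $\Sigma^\circ$ is the complement of finitely many points in the curve of Proposition~\ref{Prop:Pencils}, so
\[
\gamma(g,1,b+2) \ \geq \ \frac14 \Cat_{b+1} \ \geq \ \frac14 f(2,b).
\]
If $a \geq 3$, we apply Corollary~\ref{Cor:Cusps} to a very general pointed curve $(C',p)$ of genus $g-1$. Now $\Sigma^\circ$ is the complement of finitely many points in the curve of Proposition~\ref{Prop:Cusp}, and so $\gamma(g,r,d) \geq f(a,b)/4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Covering}]
Write $b = b_1 + \cdots + b_\rho$, with every $b_i \geq \lfloor b/\rho \rfloor \geq 2$, and set $g_i = ab_i + 1$ and $d_i = g_i - b_i + r$. Then
\[
\rho(g_i,r,d_i) = 1, \qquad \sum_i g_i = g, \qquad \text{and} \qquad \sum_i (d_i - r) = d-r.
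\]
Let $C_i$ be a general curve of genus $g_i$, and let $W_i = W^r_{d_i}(C_i) = G^r_{d_i}(C_i)$. The function $f$ is symmetric and nondecreasing in each variable, so Theorem~\ref{Thm:Main}, combined with Serre duality if $b_i < a$, gives
\begin{equation}\label{Eq:Factors}
\gon W_i \ \geq \ \frac14\, f\big(a, \lfloor b/\rho \rfloor \big).
\end{equation}

Let $C_0$ be the chain obtained by joining $C_1, \ldots, C_\rho$ at general points, and let $\mathcal C \to S$ be a very general smoothing. By \cite[Thm.~3.3]{EH86}, there is a quasiprojective scheme $\cG$ over $S$ that parametrizes linear series of rank $r$ and degree $d$ on the smooth fibers and refined limit linear series on $C_0$, and every component of $\cG$ has dimension at least $\rho+1$.

Let $W_i^\circ \subset W_i$ be the dense open set of series that are unramified at the nodes on $C_i$. To a series in $W_i^\circ$, add a base point of multiplicity $\sum_{j<i} (d_j - r)$ at the node shared with $C_{i-1}$, and a base point of multiplicity $\sum_{j>i} (d_j - r)$ at the node shared with $C_{i+1}$. The result has degree $d$. At each node the two multiplicities sum to $d-r$, so every point of $\prod_i W_i^\circ$ gives a refined limit linear series. These are exactly the refined series with the resulting vanishing sequences at the nodes. Those sequences are locally constant in families of refined series, since the vanishing orders on the two sides of a node are upper semicontinuous and have constant sum. Hence the special fiber of $\cG$ has an irreducible component birational to $W_1 \times \cdots \times W_\rho$.

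Every irreducible curve in this product dominates one of the factors, so the covering gonality of the product is at least $\min_i \gon W_i$. The corollary now follows from (\ref{Eq:Factors}) and Lemma~\ref{Lem:Specialization}.
\end{proof}

\end{document}
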